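\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb E}

\begin{document}

\title{All wheels except $K_4$ are common}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph is \emph{common} if the random two-coloring of the edges of a large complete graph asymptotically minimizes its number of monochromatic copies. Even wheels have long been known to be common, while the $3$-wheel $K_4$ is not. The $5$-wheel and the $7$-wheel were shown to be common by computer-assisted flag algebra calculations, and Grzesik, Lee, Lidick\'y and Volec suspected that the same holds for all larger odd wheels. We prove this by a spectral argument that needs no computer. We also show that, for every wheel other than $K_4$, only quasirandom colorings attain the minimum.
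\end{abstract}

\maketitle

\section{Introduction}

Fix a graph $H$ and color the edges of a large complete graph red and blue. Can one produce significantly fewer monochromatic copies of $H$ than by choosing the colors at random? If not, then $H$ is called \emph{common}.

The triangle is common by a theorem of Goodman~\cite{Goo}. Erd\H{o}s~\cite{Erd} expected this to hold for all cliques, and Burr and Rosta~\cite{BR} for all graphs. Counterexamples were found by Sidorenko~\cite{Sid89} and Thomason~\cite{Tho}, the latter showing that $K_4$ is not common. In fact no common graph contains $K_4$, as was proved by Jagger, \v{S}\v{t}ov\'{\i}\v{c}ek and Thomason~\cite{JST}.

Write $G^+$ for the graph obtained from $G$ by adding a vertex adjacent to all others. The \emph{$n$-wheel} is $W_n=C_n^+$, so that $W_3=K_4$. Even wheels are common~\cite{JST,Sid96}, and there are further results on adding one or more such vertices to bipartite graphs~\cite{Sid96,GLLV,KKL,Chen1}. Odd wheels have chromatic number four and have proved much harder. Hatami, Hladk\'y, Kr\'al', Norine and Razborov~\cite{HHKNR} used flag algebras~\cite{Raz} to show that $W_5$ is common, which gave the first common graph that is not three-colorable. They also reported floating point evidence that the minimizer is unique. Common graphs of every chromatic number have since been constructed by Kr\'al', Volec and Wei~\cite{KVW} (see also Ko and Lee~\cite{KoL}), but those constructions do not include wheels. To our knowledge the only other odd wheel settled so far is $W_7$. This is due to Grzesik, Lee, Lidick\'y and Volec~\cite{GLLV}, again by flag algebras. They suspected that all odd wheels except $K_4$ are common, and noted that $W_9$ was beyond their computational capacity.

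We confirm their suspicion in Theorem~\ref{thm:main}: the wheel $W_n$ is common for every $n\ge4$, and the minimizer is always unique. For $n\ne5$ this follows from Theorem~\ref{thm:cone}, which gives a quantitative bound for $G^+$ whenever $G$ is a disjoint union of cycles of lengths other than $3$ and $5$. The proof of that theorem is self-contained and can be checked by hand. For $n=5$ we rely on the identity proved in~\cite{HHKNR}, and we add a rigorous deduction of uniqueness from it.

As in the known proofs for even wheels, we count cycles inside monochromatic neighborhoods. Their number is a power sum of eigenvalues, and the difficulty for odd cycles is that the negative eigenvalues may cancel the largest one. We bound their average effect using the variation of the codegrees, and show that the same variation makes the largest eigenvalue big enough to compensate. One inequality, for seventh powers, then covers all longer cycles. We use that the adjacency operator and its signed version differ by an operator of rank one. Rank-one comparisons of this kind were applied to cycles by Kim and Lee~\cite{KimL} and by Im, Kim and Yang~\cite{IKY}.

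\section{Preliminaries}

For a real number $t$ let $t_+=\max(t,0)$ and $t_-=\max(-t,0)$. The same notation is applied to a self-adjoint operator through its eigenvalues, and $A\preceq B$ means that $B-A$ is positive semidefinite.

A \emph{graphon} is a symmetric measurable function $W\colon[0,1]^2\to[0,1]$, and
\[
t(H,W)=\int_{[0,1]^{V(H)}}\prod_{ij\in E(H)}W(x_i,x_j)\,dx .
\]
We normalize the density of monochromatic copies of $H$ as
\[
M(H,W)=2^{|E(H)|-1}\bigl(t(H,W)+t(H,1-W)\bigr),
\]
so that the random coloring $W=1/2$ gives the value $1$.

\begin{definition}
A graph $H$ is \emph{common} if $M(H,W)\ge1$ for every graphon $W$.
\end{definition}

This agrees with the asymptotic definition by the standard theory of graph limits~\cite{Lov}. In that theory, a sequence of colorings converges to $W=1/2$ exactly when it is quasirandom with density $1/2$ in the sense of~\cite{CGW}. Given $W$, put
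\[
U=2W-1,\qquad u(x)=\int_0^1U(x,y)\,dy,\qquad Q(x,y)=\int_0^1U(x,z)U(z,y)\,dz,
\]
and
\[
c=t(C_4,U)=\iint Q(x,y)^2\,dx\,dy .
\]
The functions $U$, $u$ and $Q$ take values in $[-1,1]$. Since $Q$ is the kernel of the square of the self-adjoint operator $U$, we have $c=0$ only if $W=1/2$ almost everywhere.

\subsection{Neighborhood operators}\label{sec:operators}
In this subsection $W$ is a step function with finitely many steps and values in $(0,1)$. All operators act on the corresponding finite-dimensional space of step functions.

Choose a vertex $x\in[0,1]$ and a color $\sigma\in\{+1,-1\}$ uniformly and independently, and write $\E$ for the expectation over this choice. The neighborhood of $x$ in color $\sigma$ is represented by the measure
\[
d\mu(y)=(1+\sigma U(x,y))\,dy,
\]
whose total mass is $m=1+s$, where $s=\sigma u(x)$. Let $T$ and $V$ be the self-adjoint operators on $L^2(\mu)$ with kernels $1+\sigma U$ and $\sigma U$, respectively. Then $T-V$ is positive semidefinite, of rank one and of trace $m$. Let $\lambda$ be the largest eigenvalue of $T$; by the Perron--Frobenius theorem, $\lambda=\|T\|$. If $G$ is a disjoint union of cycles of lengths $k_1,\dots,k_l$, then placing the added vertex of $G^+$ at $x$ gives
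\begin{equation}\label{eq:trace}
M(G^+,W)=\E\prod_{j=1}^l\tr T^{k_j}.
\end{equation}

The normalized codegree of $x$ and $y$ is
\[
g(y)=(T1)(y)=1+\sigma u(x)+\sigma u(y)+Q(x,y).
\]
It is convenient to shift it and work with
\[
X(y)=g(y)-1-2s=Q(x,y)+\sigma\bigl(u(y)-u(x)\bigr).
\]
As $g\le2m$, we have $X\le1$. The second identity in the next lemma is a form of Goodman's formula~\cite{Goo}.

\begin{lemma}\label{lem:average}
We have $\E s=0$ and $\E\int X\,d\mu=\E s^2$. Moreover, for every convex function $\Phi\colon\mathbb R\to\mathbb R$,
\[
\E\int\Phi(X)\,d\mu\ge\iint\Phi(Q(x,y))\,dx\,dy .
\]
\end{lemma}

\begin{proof}
The first assertion is clear. Put $\delta(x,y)=u(y)-u(x)$. Exchanging $x$ and $y$ preserves $U$ and $Q$ and changes the sign of $\delta$. Hence
\[
\E\int\Phi(X)\,d\mu=\frac12\sum_\sigma\iint(1+\sigma U)\,\frac{\Phi(Q+\delta)+\Phi(Q-\delta)}2\ge\iint\Phi(Q).
\]
Equality holds for linear $\Phi$, and $\iint Q=\int u^2=\E s^2$.
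\end{proof}

The next lemma controls the negative eigenvalues on average.

\begin{lemma}\label{lem:negative}
$\displaystyle \E\tr V_-^4\le2\iint\bigl(1+2|u(y)|+Q(y,z)\bigr)Q(y,z)^2\,dy\,dz.$
\end{lemma}

\begin{proof}
We work in $L^2[0,1]$. Let $A_\sigma=(\sigma U)_-$, and let $B_\sigma$ be the operator square of $A_\sigma$. Then $B_1$ and $B_{-1}$ are positive semidefinite, their sum is $Q$, and their operator product is zero.

Let $D$ be multiplication by $D(y)=1+\sigma U(x,y)\in[0,2]$. The operator $V$ is unitarily equivalent to $D^{1/2}\sigma UD^{1/2}\succeq-D^{1/2}A_\sigma D^{1/2}$, and
\[
(D^{1/2}A_\sigma D^{1/2})^2=D^{1/2}A_\sigma DA_\sigma D^{1/2}\preceq2D^{1/2}B_\sigma D^{1/2}.
\]
By the monotonicity of eigenvalues,
\[
\tr V_-^4\le\tr(D^{1/2}A_\sigma D^{1/2})^4\le4\tr(D^{1/2}B_\sigma D^{1/2})^2=4\iint D(y)D(z)B_\sigma(y,z)^2\,dy\,dz.
\]
The average of $D(y)D(z)$ over $x$ is $1+\sigma u(y)+\sigma u(z)+Q(y,z)$. Using the symmetry in $y$ and $z$, we obtain
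\[
\E\tr V_-^4\le2\iint\bigl(1+2|u(y)|+Q(y,z)\bigr)\bigl(B_1(y,z)^2+B_{-1}(y,z)^2\bigr)\,dy\,dz .
\]
It remains to see that inserting the cross term $2B_1(y,z)B_{-1}(y,z)$ cannot decrease the integral. For every $y$ we have $\int B_1(y,z)B_{-1}(y,z)\,dz=0$, since the operator product vanishes. Also, the pointwise product of $Q$, $B_1$ and $B_{-1}$ is a positive semidefinite kernel by the Schur product theorem, so its integral is nonnegative.
\end{proof}

The last lemma concerns a single neighborhood. Its proof uses the finite-dimensional case of Krein's trace formula.

\begin{lemma}\label{lem:interlace}
Let $\beta,b>0$ satisfy $\beta^2\le18b$, and let $P(t)=\beta t^3/3+bt^2/2$. Then
\[
\tr P(T)-\tr P(V)\le\tfrac98\bigl(\tr V_-^4-\tr T_-^4\bigr)+P(\lambda)-P\bigl((\lambda-m)_+\bigr).
\]
\end{lemma}

\begin{proof}
Let $h(t)=P(t)+\frac98t_-^4$. For $\nu\ge0$ we have $h'(-\nu)=-\nu\bigl(\frac92\nu^2-\beta\nu+b\bigr)\le0$. On $[0,\infty)$ the function $h'=P'$ is nonnegative and increasing.

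The eigenvalues of $T$ and $V$ interlace: $\lambda=t_1\ge v_1\ge t_2\ge v_2\ge\cdots$. The intervals $[v_i,t_i]$ thus have disjoint interiors, and their union $I\subseteq(-\infty,\lambda]$ has measure $\tr T-\tr V=m$. Consequently
\[
\tr h(T)-\tr h(V)=\int_Ih'(t)\,dt\le\int_{I\cap[0,\lambda]}P'(t)\,dt\le\int_{(\lambda-m)_+}^\lambda P'(t)\,dt,
\]
which is the assertion.
\end{proof}

\section{Main result}

\begin{theorem}\label{thm:main}
For every $n\ge4$ the wheel $W_n$ is common. Moreover, $M(W_n,W)=1$ only if $W=1/2$ almost everywhere.
\end{theorem}

The range is best possible, since $W_3$ is not common~\cite{Tho}. All cases but $n=5$ are contained in the following result.

\begin{theorem}\label{thm:cone}
Let $G$ be a $2$-regular graph on $n$ vertices with no component of size $3$ or $5$. Then for every graphon $W$,
\begin{equation}\label{eq:cone}
M(G^+,W)\ge\Bigl(1+\frac{t(C_4,2W-1)}{40}\Bigr)^{n/7}.
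\end{equation}
\end{theorem}

\begin{proof}
Both sides of~\eqref{eq:cone} are continuous in the $L^1$ norm, so we may assume that $W$ is as in Section~\ref{sec:operators}. Define
\[
F=\bigl(\lambda^7-\tr T_-^7\bigr)_+ .
\]
We shall show that
\begin{equation}\label{eq:EF}
\E F\ge1+c/40 .
\end{equation}

Let us first check that this suffices when $n\ge7$. We claim that $\tr T^k\ge F^{k/7}$ for all $k\ge4$ with $k\ne5$. For even $k$ this follows from $\tr T^k\ge\lambda^k$. If $F=0$, it holds because the kernel of $T$ is nonnegative. If $k\ge7$ and $F>0$, then
\[
\lambda^k=\bigl(F+\tr T_-^7\bigr)^{k/7}\ge F^{k/7}+\tr T_-^k,
\]
and $\tr T^k\ge\lambda^k-\tr T_-^k$. This proves the claim. By~\eqref{eq:trace} and Jensen's inequality, $M(G^+,W)\ge\E F^{n/7}\ge(\E F)^{n/7}$, as required.

\medskip
To prove~\eqref{eq:EF}, we introduce the functions
\[
\Phi(t)=\tfrac94\bigl(t+\tfrac49\bigr)_+^3-\tfrac43t-\tfrac{16}{81},\qquad
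\psi(t)=\bigl(\tfrac92|t|-\tfrac{81}{112}\bigr)_+ .
\]
The function $\Phi$ is convex, and $\Phi(t)\ge3t^2+\frac94t^3$. The heart of the proof is that, for every vertex $x$ and color $\sigma$,
\begin{equation}\label{eq:local}
F+\tfrac98\tr V_-^4\ \ge\ 1+14s-7s^2+\psi(s)+\int\bigl(7X+\Phi(X)\bigr)\,d\mu .
\end{equation}
Assuming this, take expectations and apply Lemmas~\ref{lem:average} and~\ref{lem:negative}. We get
\begin{align*}
\E F&\ge1+\int\psi(u(y))\,dy+\iint\bigl(3Q^2+\tfrac94Q^3\bigr)-\tfrac94\iint\bigl(1+2|u(y)|+Q\bigr)Q^2\\
&=1+\tfrac3{112}\,c+\int\Bigl(\psi(u(y))-\bigl(\tfrac92|u(y)|-\tfrac{81}{112}\bigr)\int Q(y,z)^2\,dz\Bigr)dy .
\end{align*}
The last integrand is nonnegative because $0\le\int Q(y,z)^2\,dz\le1$. This gives~\eqref{eq:EF}.

\medskip
We now prove~\eqref{eq:local}. The first step is to bound $7X+\Phi(X)$ by a quadratic polynomial in $g$. Put
\begin{equation}\label{eq:parameters}
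r=\bigl(\tfrac49-\tfrac32s\bigr)_+,\qquad\beta=\tfrac{13}4+\tfrac92r,\qquad b=\tfrac{17}3+\tfrac{27}4r^2-\beta ,
\end{equation}
and
\begin{equation}\label{eq:p}
p(t)=\tfrac{17}3(t-1-2s)-\tfrac{16}{81}+\tfrac94r^3+\tfrac{27}4r^2\bigl(t-1-\tfrac s2\bigr)+\beta\bigl(t-1-\tfrac s2\bigr)^2 .
\end{equation}
Write $Y=X+\frac49\le\frac{13}9$ and $Z=X+\frac32s=g-1-\frac s2$. We claim that
\begin{equation}\label{eq:majorant}
Y_+^3\le r^3+3r^2Z+\bigl(\tfrac{13}9+2r\bigr)Z^2 .
\end{equation}
If $s\le8/27$, then $Z=Y-r$, and the right side equals $Y^3+(\frac{13}9-Y)Z^2$. This is at least $Y^3$, and for $Y<0$ it is nonnegative because $|Z|\ge|Y|$. If $s>8/27$, then $r=0$ and $Y\le Z$, so $Y_+^3\le\frac{13}9Y_+^2\le\frac{13}9Z^2$. Thus~\eqref{eq:majorant} holds, and it says precisely that
\begin{equation}\label{eq:Phi}
7X+\Phi(X)\le p(g).
\end{equation}

The second step is to express $\int p(g)\,d\mu$ through traces. Let $P(t)=\beta t^3/3+bt^2/2$. As $T-V$ is the operator with kernel $1$,
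\[
\tr T^2-\tr V^2=2\int g\,d\mu-m^2,\qquad
\tr T^3-\tr V^3=3\int g^2\,d\mu-3m\int g\,d\mu+m^3 .
\]
The coefficients of $t^2$ and $t$ in $p(t)$ are $\beta$ and $b-\beta m$. It follows that
\begin{equation}\label{eq:traces}
\int p(g)\,d\mu=\tr P(T)-\tr P(V)+mp(m)-P(m).
\end{equation}
Furthermore, $16(18b-\beta^2)=1620r^2-1764r+527$ is positive, since its discriminant is negative. Hence Lemma~\ref{lem:interlace} applies. Combining it with~\eqref{eq:Phi} and~\eqref{eq:traces}, we see that~\eqref{eq:local} follows once we know that
\[
F+\tfrac98\tr T_-^4\ge1+14s-7s^2+\psi(s)+mp(m)-P(m)+P(\lambda)-P\bigl((\lambda-m)_+\bigr).
\]

Finally, let $N=\min\{\lambda,(\tr T_-^7)^{1/7}\}$. Then $F=\lambda^7-N^7$ and $\tr T_-^4\ge N^4$. Since $T\succeq V$ and $|U|\le1$, we also have $N^2\le\tr T_-^2\le\tr V^2\le m^2$. So it is enough to show that
\begin{equation}\label{eq:scalar}
\lambda^7-N^7+\tfrac98N^4\ge1+14s-7s^2+\psi(s)+mp(m)-P(m)+P(\lambda)-P\bigl((\lambda-m)_+\bigr)
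\end{equation}
whenever $|s|\le1$, $m=1+s$ and $0\le N\le\min(\lambda,m)$. This elementary inequality in three real variables is proved in the appendix. The proof for $n\ge7$ is thereby complete.

\medskip
If $n<7$, then $G$ is $C_4$ or $C_6$. Here we compare directly with the $4$-cycle, in the spirit of~\cite[Section~4]{GLLV}. Let $a=\int u^2$. Expanding the definition of $g$ and using the Cauchy--Schwarz inequality,
\[
\E\int g^2\,d\mu=1+8a+c+2\Bigl(\int u\Bigr)^2+4\iint u(x)U(x,y)Q(x,y)\,dx\,dy\ge1+8a+c-4\sqrt{ac}.
\]
Now $\lambda^4\ge2m\lambda^2-m^2\ge2\int g^2\,d\mu-m^2$ and $\E m^2=1+a$. Therefore
\[
\E\lambda^4\ge1+15a+2c-8\sqrt{ac}\ge1+\tfrac{14}{15}c .
\]
As $M(G^+,W)\ge\E\lambda^n\ge(\E\lambda^4)^{n/4}$, this implies~\eqref{eq:cone}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $n\ne5$ apply Theorem~\ref{thm:cone} to $G=C_n$. The $5$-wheel is common by \cite[Theorem~3.1]{HHKNR}, so only its case of equality remains.

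For a graph $L$ on $\{1,\dots,k\}$, let $i(L)$ be the integral over $[0,1]^k$ of the product of $W$ over the edges of $L$ and of $1-W$ over its non-edges. This depends only on the isomorphism type of $L$. For $k=4$ and $S\subseteq\{1,2,3,4\}$, let $L+S$ be obtained by adding a fifth vertex with neighborhood $S$.

We use the following flag algebra identity, which is equation~(3.2) of~\cite{HHKNR}, with the data given in the appendix of that paper:
\[
t(W_5,W)+t(W_5,1-W)=2^{-9}+R(W)+R(1-W).
\]
Here $R$ is a sum of averages of positive definite quadratic forms. Among them is one form for each of the five types $L$ on $\{1,2,3,4\}$ with edge sets
\[
\emptyset,\qquad\{12\},\qquad\{12,13\},\qquad\{12,13,14\},\qquad\{12,34\}.
\]
The arguments of this form are the differences
\[
f^L_S=(L+\emptyset)-\frac1{|\mathrm{Aut}(L)|}\sum_{\eta\in\mathrm{Aut}(L)}(L+\eta(S))
\]
of flags rooted at $L$, where $S$ runs through representatives of all orbits of nonempty subsets.

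Suppose that $M(W_5,W)=1$. Then $R(W)=R(1-W)=0$. By positive definiteness the average of each $(f^L_S)^2$ vanishes, and hence so does the average of $f^L_S$. Thus $i(L+S)=i(L+\emptyset)$ for all $S$. Summing over $S$ gives
\begin{equation}\label{eq:extension}
i(L+S)=i(L)/16 .
\end{equation}
The same argument for $1-W$ gives~\eqref{eq:extension} for the complements of the five types. So it holds for every four-vertex graph $L$ other than the path $P_4$.

Two four-vertex graphs that differ in a single edge are induced subgraphs of a common five-vertex graph. If neither is $P_4$, they have the same value of $i$ by~\eqref{eq:extension}. One can pass between any two of the ten graphs other than $P_4$ by changing one edge at a time while avoiding $P_4$. Hence these ten graphs share a value $\omega$. Let $\omega'=i(P_4)$.

Since $P_4$ is self-complementary, $i(L)$ is unchanged by complementing $L$, and so $t(K_2,W)=1/2$. Of the $64$ graphs on $\{1,2,3,4\}$, twelve are copies of $P_4$. Of the $16$ that contain the edges $12$ and $34$, four are copies of $P_4$. Therefore
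\[
52\omega+12\omega'=1,\qquad12\omega+4\omega'=t(K_2,W)^2=1/4,
\]
which yields $\omega=\omega'=1/64$. All four-vertex densities of $W$ thus agree with those of the constant graphon $1/2$. They determine $c$, so $c=0$ and $W=1/2$ almost everywhere.
\end{proof}

\section{Conclusion}

We have shown that $K_4$ is the only wheel that is not common. The spectral argument, however, does not reach the $5$-wheel, and the question of finding a proof for $W_5$ without flag algebras (see~\cite{Chen2}) is not answered here. Is it true that $\E\bigl(\lambda^5-\tr T_-^5\bigr)_+\ge1$ for every graphon? By the argument following~\eqref{eq:EF}, together with~\cite{JST}, this would imply that for a $2$-regular graph $G$, the graph $G^+$ is common if and only if $G$ is triangle-free.

\appendix
\section{Proof of inequality~\eqref{eq:scalar}}

We keep the notation of~\eqref{eq:parameters} and~\eqref{eq:p}, and write $\zeta=\lambda-1$. Note that $\beta+b=\frac{17}3+\frac{27}4r^2$ is at least $7$ for $s\le0$ and at most $7$ for $s\ge0$. The proof of~\eqref{eq:majorant} shows that for $s\le8/27$,
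\begin{equation}\label{eq:pexplicit}
p(t)=7\tau+3\tau^2+\tfrac94\tau^3+\tfrac94(1-\tau)\bigl(\tau+\tfrac32s\bigr)^2,\qquad\text{where }\tau=t-1-2s .
\end{equation}

\subsection*{The case $s\le0$}
Here $N\le m\le1$, so the left side of~\eqref{eq:scalar} is at least $\lambda^7$, and we prove the inequality with $\lambda^7$ in its place. For $0\le\lambda\le1$ we have $P'(\lambda)\ge(\beta+b)\lambda^2\ge7\lambda^6$. Hence $\lambda^7-P(\lambda)$ is nonincreasing on $[0,m]$, and we may assume that $\lambda\ge m$. In this range,
\[
mp(m)-P(m)+P(\lambda)-P(\lambda-m)=mp(\lambda),
\]
since both sides are quadratics in $\lambda$ with the same two leading coefficients that agree at $\lambda=m$.

Put $\xi=-s\in[0,1]$, so that $\zeta\ge-\xi$. Expanding~\eqref{eq:pexplicit} gives
\[
1+14s-7s^2+mp(\lambda)=1+7\zeta+A\xi^2+B\xi\zeta+C\zeta^2,
\]
where
\[
A=\frac{-135+69\xi-270\xi^2}{16},\qquad B=\frac{116+123\xi-351\xi^2}{16},\qquad C=\frac{21+6\xi-27\xi^2}4 .
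\]
Maximizing these quadratics on $[0,1]$, we find that
\[
A\le-8.1,\qquad B\le8,\qquad C\le\tfrac{16}3,\qquad A-B\le-14 .
\]
Also $\psi(s)\le7\xi^2$, because $7\xi^2-\frac92\xi+\frac{81}{112}=7(\xi-\frac9{28})^2$. It therefore suffices to show that
\[
\Delta=\lambda^7-1-7\zeta-A\xi^2-B\xi\zeta-C\zeta^2\ge7\xi^2 .
\]
If $\zeta\ge0$, then $\lambda^7\ge1+7\zeta+21\zeta^2$, and
\[
\Delta\ge\tfrac{47}3\zeta^2-8\xi\zeta+8.1\,\xi^2\ge\bigl(8.1-\tfrac{48}{47}\bigr)\xi^2\ge7\xi^2 .
\]
If $-\xi\le\zeta\le0$, then $\lambda^7\ge(1+\zeta)(1+6\zeta)=1+7\zeta+6\zeta^2$ by Bernoulli's inequality, and
\[
\Delta\ge-A\xi^2-B\xi\zeta\ge\min(-A,B-A)\,\xi^2\ge7\xi^2 .
\]

\subsection*{The case $s\ge0$}
We first check that $m(p(m)+7s)\le5s^2$. For $s\le8/27$, formula~\eqref{eq:pexplicit} gives
\[
m(p(m)+7s)=(1+s)\,\frac{57s^2-27s^3}{16}\le\frac{35}{27}\cdot\frac{57}{16}\,s^2\le5s^2 .
\]
For $s\ge8/27$ we have $r=0$, and
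\[
m(p(m)+7s)=\Bigl(\frac{13}{16}s^3+\frac{103}{48}s^2\Bigr)+\frac{92s-16}{81}\le3s^2+2s^2 .
\]
Hence $1+14s-7s^2+mp(m)\le1+7s-9s^2$. As $P((\lambda-m)_+)\ge0$, it suffices to prove that
\begin{equation}\label{eq:reduced}
\lambda^7-N^7+\tfrac98N^4+P(m)-P(\lambda)-(1+7s-9s^2)\ge\psi(s).
\end{equation}

For $\lambda\ge1$ we have $P'(\lambda)\le7\lambda^2\le7\lambda^6$, so $\lambda^7-P(\lambda)$ is nondecreasing there and we may assume that $\lambda\le m$. The function $\frac98N^4-N^7$ is nonnegative on $[0,1]$, and on $[0,\infty)$ it first increases and then decreases. So we need only consider $N=0$, and $N=\lambda$ with $1\le\lambda\le m$.

Put
\[
d=7-\beta-b=\tfrac{27}4\bigl(\tfrac49-r\bigr)\bigl(\tfrac49+r\bigr).
\]
Then $0\le d\le\frac43$ and $d\le9s$. Since $2\beta+b\ge\frac{17}3+\frac{13}4>8$, we have $P'(1+w)\ge7-d+8w$ for $w\ge0$. Integrating,
\begin{equation}\label{eq:increment}
P(m)-P(1+w)\ge(7-d)(s-w)+4(s^2-w^2)\qquad\text{for }0\le w\le s .
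\end{equation}
We shall also use that
\begin{equation}\label{eq:linear}
13s^2-\tfrac43s-\tfrac1{27}\ge\tfrac92s-\tfrac{81}{112}.
\end{equation}
This holds because $\frac{81}{112}-\frac1{27}>\frac23$ and $13s^2-\frac{35}6s+\frac23$ has negative discriminant.

\emph{Suppose that $N=0$.} Put $v=\lambda^3-1\ge-1$. From $(\lambda^2-1)/2\le v/3$ we get $P(\lambda)-P(1)\le(7-d)v/3$. Bernoulli's inequality gives $\lambda^7\ge(1+v)(1+\frac43v)$. Hence
\[
\lambda^7-1-P(\lambda)+P(1)\ge\tfrac43v^2+\tfrac13dv\ge-\tfrac1{48}d^2 .
\]
By~\eqref{eq:increment} with $w=0$, the left side of~\eqref{eq:reduced} is at least $13s^2-ds-\frac1{48}d^2$. This is nonnegative because $d\le9s$, and it is at least $\frac92s-\frac{81}{112}$ by $d\le\frac43$ and~\eqref{eq:linear}. So it is at least $\psi(s)$.

\emph{Suppose that $N=\lambda$ and $0\le\zeta\le s$.} We use $\frac98\lambda^4\ge\frac98+\frac92\zeta+\frac{27}4\zeta^2$, together with~\eqref{eq:increment} for $w=\zeta$ and $d\le\frac43$. The left side of~\eqref{eq:reduced} is then at least
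\[
13s^2-\tfrac43s+\bigl(\tfrac18-\tfrac76\zeta+\tfrac{11}4\zeta^2\bigr).
\]
The quadratic in parentheses has negative discriminant, so the whole expression is at least $\frac92s-\frac{81}{112}$ by~\eqref{eq:linear}. Since $\zeta\le s$, it is also at least $13s^2-\frac52s+\frac18$, which is positive. So it is again at least $\psi(s)$. This proves~\eqref{eq:reduced}, and with it~\eqref{eq:scalar}. \qed

\end{document}
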